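\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\dot{\mathbf{f}}^{\alpha}_{p,q}}
\newcommand{\TL}{\dot{\mathbf{F}}^{\alpha}_{p,q}}

\title{Triebel-Lizorkin spaces and dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
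We determine all subgroups $H$ of $\GL(d,\R)$ that can serve as dilations for Triebel-Lizorkin spaces. The full scale of spaces associated to $H$ is independent of the defining window if and only if a subgroup of finite index stays within bounded distance of a direct product of cyclic groups generated by expansive matrices. The same condition characterizes the groups whose maximal operator is bounded on $L^p$ for one, or equivalently for all, $p\in(1,\infty)$. For a closed group with finitely many components, it means that no element has a nontrivial Jordan block for an eigenvalue of modulus one. If such an element exists, then the spaces depend on the window for every $p\neq q$, and the Littlewood-Paley description of $L^p$ fails for every $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\le\GL(d,\R)$ be any group of matrices. Fix a countable set $\Lambda\subseteq H$ such that $H\subseteq\Lambda K$ for some compact $K\subseteq\GL(d,\R)$. By a \emph{window} we mean a bounded Borel set $W\subseteq\R^d$ with nonempty interior. For $\alpha\in\R$, $p\in(0,\infty)$ and $q\in(0,\infty]$, the discrete Triebel-Lizorkin space associated to these data has the quasi-norm
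\begin{equation}\label{eq:seq}
\|c\|_{\tl(\Lambda,W)}:=\bigg\|\bigg(\sum_{\lambda\in\Lambda}\sum_{k\in\Z^d}\big(|\det\lambda|^{-\alpha-1/2}|c_{\lambda,k}|\one_{\lambda(W+k)}\big)^q\bigg)^{1/q}\bigg\|_{L^p},
\end{equation}
with a supremum when $q=\infty$. If $H$ is integrably admissible, which is the standing assumption in the theory of wavelet coorbit spaces, then there are also function spaces, given by
\begin{equation}\label{eq:fun}
\|f\|_{\TL(\Lambda,\varphi)}:=\bigg\|\bigg(\sum_{\lambda\in\Lambda}\big(|\det\lambda|^{-\alpha}|f*\varphi_\lambda|\big)^q\bigg)^{1/q}\bigg\|_{L^p}.
\end{equation}
Here $\varphi_\lambda:=|\det\lambda|^{-1}\varphi(\lambda^{-1}\cdot)$ for an analyzing vector $\varphi$; see Section~\ref{sec:TL}. We call the sequence spaces (resp.\ function spaces) with parameters $(\alpha,p,q)$ \emph{well defined} if any two windows (resp.\ analyzing vectors) give equivalent quasi-norms. The rest of the theory of such spaces rests on this property. It is usually derived from estimates for the maximal operator
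\[
M_Hf(x):=\sup_{h\in H}\frac1{|\B|}\int_{\B}|f(x+hy)|\,dy,
\]
where $\B$ is the unit ball. The basic example is that of an expansive matrix, that is, a matrix whose eigenvalues all have modulus larger than one. The following theorem extends the isotropic theory of \cite{FJ}.

\begin{theorem}[\cite{BH,Bo07,Bo08}]\label{thm:known}
Let $H=\Lambda=\{A^j:j\in\Z\}$ with $A$ expansive. Then the sequence and function spaces are well defined for all $(\alpha,p,q)$, and $\dot{\mathbf F}^0_{p,2}=L^p$ for $p\in(1,\infty)$.
\end{theorem}

It is now understood how these spaces depend on $A$. The function spaces were classified in \cite{KVV2}. For the sequence spaces with $p\ne q$, van Velthoven and Voigtlaender \cite{VV} extended a result of Triebel \cite{Tr06} by showing that $A$ and $B$ give the same space exactly when $\{A^jB^{-j}:j\in\Z\}$ is finite; see also the survey \cite{BV}. These works assume from the outset that the dilations come from an expansive matrix. Spaces of Besov type need no such assumption and exist for general dilation groups, such as shearlet groups \cite{FV,FvV}. Spaces of Triebel-Lizorkin type have been developed for expansive one-parameter groups \cite{KVV1} and in multi-parameter product settings \cite{BLYZ}. We know of no result that says how much further one can go.

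This paper shows that, among all matrix groups, expansive matrices are the only possible building blocks. We say that $H$ is of \emph{product type} if a subgroup $H_0$ of finite index leaves the summands of a decomposition $\R^d=V_1\oplus\dots\oplus V_m$ invariant, and if for each $i$ there are an expansive $A_i\in\GL(V_i)$ and a compact $C_i\subseteq\GL(V_i)$ with
\[
H_0|_{V_i}\subseteq\{A_i^j:j\in\Z\}\,C_i .
\]
Groups of diagonal matrices, such as the Zygmund dilations (cf.\ \cite{RS}), and products of similitude groups $\R_+\mathrm O(d_i)$ are examples. Sufficiency of this condition follows by familiar methods.

\begin{theorem}\label{thm:suff}
If $H$ is of product type, then the following assertions hold:
\begin{enumerate}
\item[(i)] $M_H$ is bounded on $L^p(\ell^q)$ for all $p\in(1,\infty)$ and $q\in(1,\infty]$;
\item[(ii)] the sequence spaces are well defined for all $(\alpha,p,q)$;
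\item[(iii)] if $H$ is integrably admissible, then the function spaces are well defined for all $(\alpha,p,q)$, and $\|f\|_{\dot{\mathbf F}^0_{p,2}(\Lambda,\varphi)}\asymp\|f\|_{L^p}$ for $f\in L^p$ and $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

Our main result is the converse. It applies to every group of matrices, whether or not it is closed, connected or finitely generated.

\begin{theorem}\label{thm:nec}
Each of the following conditions implies that $H$ is of product type:
\begin{enumerate}
\item[(i)] $M_H$ is bounded on $L^p$ for some $p<\infty$;
\item[(ii)] the sequence spaces are well defined for some $(\alpha,p,\infty)$;
\item[(iii)] $H$ is integrably admissible and the function spaces are well defined for some $(\alpha,p,\infty)$.
\end{enumerate}
\end{theorem}

In particular, the maximal operator of a matrix group is bounded either on $L^p$ for all $p>1$, or for no finite $p$. In the first case, a subgroup of finite index has bounded commutator subgroup. The second case thus occurs for every group containing a discrete nonabelian free group, however thin.

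For the groups that occur in continuous wavelet analysis, the condition can be read off from single elements, and any pair $p\neq q$ detects it. Call a matrix \emph{parabolic} if it has a nontrivial Jordan block for an eigenvalue of modulus one.

\begin{theorem}\label{thm:spec}
Let $H$ be closed with finitely many connected components. The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is of product type;
\item[(ii)] $H$ contains no parabolic matrix;
\item[(iii)] the sequence spaces are well defined for some $(\alpha,p,q)$ with $p\neq q$.
\end{enumerate}
If $H$ is integrably admissible, then they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] the function spaces are well defined for some $(\alpha,p,q)$ with $p\neq q$;
\item[(v)] there is $p\in(1,\infty)\setminus\{2\}$ such that $\|\cdot\|_{\dot{\mathbf F}^0_{p,2}(\Lambda,\varphi)}\asymp\|\cdot\|_{L^p}$ on $L^p$ for every analyzing vector $\varphi$.
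\end{enumerate}
\end{theorem}

Shearlet groups contain parabolic matrices, so their spaces are never well defined for $p\neq q$. More generally, among connected closed groups with an open dual orbit, only cocompact subgroups of products of similitude groups remain, up to conjugation; see Corollary~\ref{cor:orbit}. The implications from (iii), (iv) and (v) to (ii) hold for any number of components, but the one from (ii) to (i) does not. Indeed, $2\cdot I_2$ and $\left(\begin{smallmatrix}3&1\\0&3\end{smallmatrix}\right)$ generate a group without parabolic elements that is not of product type. For groups with these two properties, we leave open what happens for an individual finite $q$. We do not consider $p=\infty$.

The closest earlier results on maximal operators concern families of sets that are invariant under all scalar dilations. Planar sets of directions were studied by Bateman \cite{Ba}. A gap in his argument is discussed in \cite{HRS}, and the planar characterization was completed in \cite{KLP}. Planar convex sets were treated in \cite{HS}. In higher dimensions, Parcet and Rogers \cite{PR} gave necessary and sufficient conditions for sets of directions, which are not shown there to coincide. A matrix group need not contain scalar dilations, and adjoining them can destroy boundedness, as the example above shows. Our proofs do not use these results.

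The proof of Theorem~\ref{thm:nec} is built around limits of group elements that we call \emph{asymptotic shears}. Multiplying such elements produces binary trees of ellipsoids of arbitrary height, and a critical branching process turns the trees into sets of Kakeya type. The use of percolation for this purpose is due to Bateman and Katz \cite{BK}. On the algebraic side, we show that a group without asymptotic shears is of product type. Here the shears arise as conjugates $g^nhg^{-n}$, with $g$ found by the classical minimal rank argument from the theory of random matrix products \cite[Chapter~4]{BQ}. For Theorem~\ref{thm:spec} we use Keich's version \cite{Ke} of the Besicovitch set, in the manner of Fefferman \cite{Fe}.

Section~\ref{sec:TL} contains the definitions and a geometric form of well-definedness. Theorems~\ref{thm:suff}, \ref{thm:nec} and \ref{thm:spec} are proved in Sections~\ref{sec:suff}, \ref{sec:nec} and \ref{sec:spec}, respectively. One technical proof is deferred to the appendix.

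\subsection*{Notation}
We write $\|\cdot\|$ for Euclidean and operator norms, $\B_r(x)$ for open balls, and $\B:=\B_1(0)$. The transpose of $h$ is $h^*$, so that $\sup_{y\in h\B}|\xi\cdot y|=\|h^*\xi\|$. For a subspace $V$ and $\rho>0$, the \emph{$\rho$-space} of $g\in\GL(V)$ is the real part of the sum of its generalized eigenspaces for the eigenvalues of modulus $\rho$. The symbols $\lesssim$ and $\asymp$ denote estimates up to constants.

\section{Triebel-Lizorkin spaces over dilation groups}\label{sec:TL}

Following \cite{FvV}, a closed group $H$ is \emph{integrably admissible} if $H^*$ acts properly and cocompactly on an open invariant set $\Orb\subseteq\R^d$ whose complement is a null set. Whenever function spaces are discussed, we fix such a set $\Orb$. We then also require that $\sup_{h\in H}\#(\Lambda\cap hC)<\infty$ for all compact $C\subseteq H$; a maximal separated subset of $H$ has this property. Let $\Sch_\Orb$ consist of the functions $f$ with $\widehat f\in C_c^\infty(\Orb)$. A function $\varphi\in\Sch_\Orb$ is an \emph{analyzing vector} if
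\[
\inf_{\xi\in\Orb}\,\sup_{\lambda\in\Lambda}|\widehat\varphi(\lambda^*\xi)|>0 .
\]
Such vectors exist by cocompactness, and \eqref{eq:fun} makes sense for all tempered distributions $f$.

Given a compact $C\subseteq\Orb$, we call $\lambda,\mu\in\Lambda$ \emph{neighbors}, and write $\lambda\sim\mu$, if there is $\xi$ with $\lambda^*\xi,\mu^*\xi\in C$. By properness, $\lambda^{-1}\mu$ then lies in a fixed compact set. Hence $|\det\lambda|\asymp|\det\mu|$, and the number of neighbors of $\lambda$ is uniformly bounded.

All necessary conditions will be derived from one geometric property. Let $u=(u_\lambda)_{\lambda\in F}$ be a family of bounded, compactly supported, nonnegative functions indexed by a finite set $F\subseteq\Lambda$. For $t>0$, put
\[
u_\lambda^{[t]}(x):=\sup_{\|y\|<t}u_\lambda(x+\lambda y),\qquad \Phi_t(u):=\big\|(u^{[t]}_\lambda)_{\lambda\in F}\big\|_{L^p(\ell^q)} .
\]
We call $\Lambda$ \emph{$(p,q)$-stable} if $\Phi_2(u)\lesssim\Phi_1(u)$, uniformly in $F$ and $u$. Note that
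\begin{equation}\label{eq:scal}
\Phi_t(u(s\,\cdot))=s^{-d/p}\,\Phi_{st}(u),\qquad s>0 .
\end{equation}
Therefore, stability is equivalent to $\Phi_{2s}\lesssim\Phi_s$ for any one $s>0$, and it implies $\Phi_t\lesssim_{s,t}\Phi_s$ for all $s,t>0$.

\begin{lemma}\label{lem:stable}
Each of the following conditions implies that $\Lambda$ is $(p,q)$-stable:
\begin{enumerate}
\item[(i)] $q=\infty$ and $M_H$ is bounded on $L^p$;
\item[(ii)] the sequence spaces are well defined for $(\alpha,p,q)$;
\item[(iii)] the quasi-norms \eqref{eq:fun} for any two analyzing vectors are equivalent on $\Sch_\Orb$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. We apply stability through the next lemma.

\begin{lemma}\label{lem:sets}
Let $\Lambda$ be $(p,q)$-stable and let $h_1,\dots,h_N\in H$. If $q<\infty$, assume that $h_a^{-1}h_b\notin K^{-1}K$ for $a\neq b$. Then, for all bounded sets $X_a\subseteq\R^d$ and $s,t>0$,
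\[
\big\|(\one_{X_a+th_a\B})_a\big\|_{L^p(\ell^q)}\lesssim_{s,t}\big\|(\one_{X_a+sh_a\B})_a\big\|_{L^p(\ell^q)},
\]
with a constant independent of $N$, $h_a$ and $X_a$.
\end{lemma}

\begin{proof}
Write $h_a\in\lambda_aK$ with $\lambda_a\in\Lambda$. Then $c^{-1}\lambda_a\B\subseteq h_a\B\subseteq c\lambda_a\B$ for a constant $c$ depending on $K$. If $q<\infty$, the $\lambda_a$ are distinct. In either case, apply $\Phi_{ct}\lesssim\Phi_{s/c}$ to the indicator functions $u_\lambda$ of the sets $\bigcup_{a:\lambda_a=\lambda}X_a$.
\end{proof}

\section{Sufficient condition}\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
For $j\in\Z^m$, write $A^j:=A_1^{j_1}\oplus\dots\oplus A_m^{j_m}$.

\smallskip\noindent\textbf{Step 1.} We prove (i). The group $H$ is a finite union of cosets $tH_0$, and $M_{tH_0}$ is conjugate to $M_{H_0}$ by a linear change of variables. There is $R>0$ such that each set $h\B$ with $h\in H_0$ is contained in a set $A^j\prod_i(V_i\cap R\B)$ of comparable measure. Hence $M_{H_0}f\lesssim M_1\cdots M_mf$, where $M_i$ is the anisotropic Hardy-Littlewood operator of $A_i$ acting in the variable $V_i$. By the Fefferman-Stein inequality on spaces of homogeneous type \cite[Theorem~1.2]{GLY} and Fubini's theorem, each $M_i$ is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$. This proves (i).

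The operator
\[
\M f(x):=\sup_{h\in H}\int_{\R^d}\frac{|f(x+hy)|}{(1+\|y\|)^{d+1}}\,dy\lesssim\sum_{n\ge0}2^{-n}M_{2^nH}f(x)
\]
is bounded on the same spaces, since $M_{2^nH}$ is conjugate to $M_H$ by a dilation. In the next two steps, fix $0<r<\min\{p,q\}$.

\smallskip\noindent\textbf{Step 2.} For windows $W$ and $W'$, we have $\one_{\lambda(W+k)}\lesssim(\M\one_{\lambda(W'+k)})^{1/r}$, uniformly in $\lambda$ and $k$. Assertion (ii) follows from the boundedness of $\M$ on $L^{p/r}(\ell^{q/r})$.

\smallskip\noindent\textbf{Step 3.} Let $\varphi,\psi$ be analyzing vectors. Define neighbors using a compact $C\subseteq\Orb$ whose interior contains $\supp\widehat\varphi\cup\supp\widehat\psi$. For $\mu\in\Lambda$, define $\gamma^\mu\in\Sch_\Orb$ by
\[
\widehat{\gamma^\mu}(\eta):=\overline{\widehat\varphi(\eta)}\Big/\sum_{\nu\sim\mu}\big|\widehat\varphi((\mu^{-1}\nu)^*\eta)\big|^2\qquad(\eta\in C),
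\]
and by zero outside $C$. These functions form a bounded set in $\Sch(\R^d)$, and
\begin{equation}\label{eq:unity}
\sum_{\mu\in\Lambda}\widehat\varphi(\mu^*\xi)\,\widehat{\gamma^\mu}(\mu^*\xi)=1,\qquad\xi\in\Orb .
\end{equation}
Thus $f*\psi_\lambda=\sum_{\mu\sim\lambda}f*\varphi_\mu*(\gamma^\mu*\psi_{\mu^{-1}\lambda})_\mu$, where the kernels $\gamma^\mu*\psi_{\mu^{-1}\lambda}$ are bounded in $\Sch(\R^d)$.

Let $g$ be a tempered distribution with $\supp\widehat g\subseteq C$. Apply Nikol'skii's inequality $\|\cdot\|_{L^\infty}\lesssim\|\cdot\|_{L^r}$ for bandlimited functions \cite[Section~1.3.2]{Tr83} to $g(x+z+\cdot)\phi$, where $\phi$ is a bandlimited Schwartz function with $\phi(0)=1$. This gives
\[
|g(x+z)|^r\lesssim(1+\|z\|)^{d+1}\int_{\R^d}\frac{|g(x+y)|^r}{(1+\|y\|)^{d+1}}\,dy .
\]
Taking $g=(f*\varphi_\mu)(\mu\,\cdot)$, we get $|f*\psi_\lambda|\lesssim\sum_{\mu\sim\lambda}(\M|f*\varphi_\mu|^r)^{1/r}$. By Step 1, the function spaces are well defined.

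\smallskip\noindent\textbf{Step 4.} Let $1<p<\infty$. We claim that
\begin{equation}\label{eq:upper}
\big\|(f*\psi^\lambda_\lambda)_{\lambda\in\Lambda}\big\|_{L^p(\ell^2)}\lesssim\|f\|_{L^p}
\end{equation}
for every bounded family $(\psi^\lambda)$ in $\Sch(\R^d)$ with $\supp\widehat{\psi^\lambda}\subseteq C$. This gives one of the remaining estimates in (iii). The other follows for $f\in L^2\cap L^p$ by duality from \eqref{eq:unity}, since $\Orb$ has null complement, and then for $f\in L^p$ by density.

Split $\Lambda$ into cosets and change variables. We may then assume that the $V_i$ are coordinate subspaces, and that $\lambda=A^{j(\lambda)}c_\lambda$ with $c_\lambda$ in a fixed compact set. By Khintchine's inequality, it suffices to bound the multiplier operators $T_\sigma$ with finite sums $\sigma(\xi)=\sum_\lambda\pm\widehat{\psi^\lambda}(\lambda^*\xi)$ uniformly on $L^p$.

Let $\theta$ be a tensor product of analyzing vectors for the matrices $A_i$. Iterating the last assertion of Theorem~\ref{thm:known} with the multi-parameter Khintchine inequality gives the product Littlewood-Paley inequality (cf.\ \cite{BLYZ})
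\[
\|f\|_{L^p}\asymp\big\|(f*\theta_{A^j})_{j\in\Z^m}\big\|_{L^p(\ell^2)} .
\]
Let $Z$ be a compact neighborhood of $\supp\widehat\theta$ in $\prod_i(V_i\setminus\{0\})$. Consider
\[
\sigma\big((A^{-j})^*\eta\big)=\sum_\lambda\pm\widehat{\psi^\lambda}\big(c_\lambda^*(A^{j(\lambda)-j})^*\eta\big),\qquad\eta\in Z .
\]
The supports of the terms have bounded overlap. Since the $A_i$ are expansive, a term can be nonzero on $Z$ only if all coordinates of $j(\lambda)-j$ are bounded from above, and then $\|A^{j(\lambda)-j}\|\lesssim1$. Hence every derivative of the sum is bounded on $Z$, uniformly in $j$ and in the signs. It follows that $|(T_\sigma f)*\theta_{A^j}|\lesssim\M'(f*\theta_{A^j})$, where $\M'$ is the operator $\M$ for the group $\{A^j:j\in\Z^m\}$. Step 1 now yields \eqref{eq:upper}.
\end{proof}

\section{Necessary condition}\label{sec:nec}

We work with the transposed group $G=H^*$. A group $G\le\GL(d,\R)$ \emph{has an asymptotic shear} if there are a subspace $E\subseteq\R^d$, a map $a\in\GL(E)$, a vector $z\in E\setminus\{0\}$, and sequences $k_\nu\in G$ and $\zeta_\nu\in\R^d$ such that
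\begin{equation}\label{eq:shear}
k_\nu|_E\to a,\qquad\zeta_\nu\to0,\qquad k_\nu\zeta_\nu\to z .
\end{equation}
Here $k_\nu|_E$ is regarded as a map into $\R^d$; the subspace $E$ need not be invariant. The model is $k_\nu=\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ with $E=\R e_1$ and $\zeta_\nu=e_2/\nu$.

\subsection{Two lemmas}

An \emph{$n$-tree} in $G$ consists of a vector $\ell$, elements $g_\omega\in G$ for $\omega\in\{0,1\}^n$, and vectors $\xi_w$ for the binary words $w$ of length $|w|<n$, such that
\begin{equation}\label{eq:tree}
\tfrac12\le\|g_\omega\ell\|\le2,\qquad\|g_\omega(\xi_w-i\ell)\|\le\tfrac1n
\end{equation}
whenever $i\in\{0,1\}$ and $\omega$ begins with $wi$.

\begin{lemma}\label{lem:tree}
If $G$ has an asymptotic shear, then $G$ contains an $n$-tree for every $n\in\N$.
\end{lemma}

\begin{proof}
We first show that, for all $J\ge0$ and $\eta>0$, there are $g_\omega\in G$ for $\omega\in\{0,1\}^J$ and vectors $\xi_w$ for $|w|<J$ with
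\begin{equation}\label{eq:pretree}
\|g_\omega|_E-a^J\|<\eta,\qquad\|g_\omega\xi_w-i\,a^{J-1-|w|}z\|<\eta
\end{equation}
whenever $\omega$ begins with $wi$. For $J=0$, take the identity matrix. Given such data for $J$, with a tolerance $\eta'<\eta/(1+\|a\|+\|z\|)$, put
\[
g_{0\omega}:=g_\omega k_\nu,\quad g_{1\omega}:=g_\omega k_{\nu'},\quad\xi_{0w}:=k_\nu^{-1}\xi_w,\quad\xi_{1w}:=k_{\nu'}^{-1}\xi_w,\quad\xi_\emptyset:=\zeta_{\nu'} .
\]
The second condition in \eqref{eq:pretree} is inherited at all nonempty words. Since $g_\omega k_\nu|_E\to g_\omega a$, the first holds for large $\nu$ and $\nu'$. Fix such a $\nu$. As $\nu'\to\infty$, we have $g_{0\omega}\xi_\emptyset\to0$ and $g_{1\omega}\xi_\emptyset\to g_\omega z$, and $\|g_\omega z-a^Jz\|<\eta$. Thus \eqref{eq:pretree} holds for $J+1$ when $\nu'$ is large.

Let $z_*\in E$ be an accumulation point of the sequence of unit vectors $z_j:=a^jz/\|a^jz\|$. Choose $j_1>\dots>j_n\geq 0$ with $\|z_{j_l}-z_*\|<1/(3n)$, and put $J:=j_1+1$ and $\ell:=a^{-J}z_*$. In \eqref{eq:pretree}, keep only the words whose letters vanish outside the positions $J-j_1,\dots,J-j_n$. They form a binary tree of height $n$, which branches at words $w$ with $J-1-|w|=j_l$. At these words, replace $\xi_w$ by $\xi_w/\|a^{j_l}z\|$. If $\eta$ is small enough, then
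\[
\|g_\omega\ell-z_*\|<\tfrac1{3n}\qquad\text{and}\qquad\|g_\omega\xi_w-iz_{j_l}\|<\tfrac1{3n},
\]
which gives \eqref{eq:tree}.
\end{proof}

\begin{lemma}\label{lem:kakeya}
If $H^*$ contains an $n$-tree for every $n\in\N$, then $\Lambda$ is not $(p,\infty)$-stable for any $p<\infty$.
\end{lemma}

\begin{proof}
Fix an $n$-tree with $n\ge2$, and put $h_\omega:=g_\omega^*$. We use linear coordinates $x=(s,x')$ with $s=\ell\cdot x$, and normalize Lebesgue measure accordingly. This does not affect ratios of measures.

\smallskip\noindent\textbf{Step 1.} Let the $\theta_w$ be independent and uniformly distributed on $\R/20\Z$. Put $I_0:=[0,10)$ and $I_1:=[10,20)$. For $\delta\ge0$, call the edge from $w$ to $wi$ \emph{$\delta$-open at $x$} if
\[
\theta_w+(\xi_w-i\ell)\cdot x\in I_i+[-\delta,\delta]\pmod{20}.
\]
Let $X_\omega^\delta$ be the set of $x$ at which all edges on the path from the root to $\omega$ are $\delta$-open, and let $X^\delta:=\bigcup_\omega X^\delta_\omega$. By \eqref{eq:tree},
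\begin{equation}\label{eq:incl}
X^0_\omega+10h_\omega\B\subseteq X_\omega^{10/n}.
\end{equation}

Fix $x$ with $0\le s\le10$, and let $\delta\leq5$. The pairs of edges leaving different words are independent and identically distributed. Each edge is $\delta$-open with probability $\kappa/2$, where $\kappa:=1+\delta/5$. Both edges of a pair are $\delta$-open with a probability $\beta\ge s/20$, with equality if $\delta=0$. Let $P_k$ be the probability that an open path of length $k$ starts at a given word of length $n-k$. Then $P_0=1$, $P_n=\mathbb P(x\in X^\delta)$, and
\[
P_{k+1}=\kappa P_k-\beta P_k^2 .
\]
If $\delta=0$ and $0\le s\le1$, then $1/P_{k+1}\le1/P_k+2\beta$. Hence
\begin{equation}\label{eq:low}
\mathbb P(x\in X^0)\ge\frac1{1+ns}.
\end{equation}
If $\delta=10/n$ and $2\le s\le7$, then $\kappa=1+2/n$, $\beta\ge1/10$ and $1/P_{k+1}\ge1/(\kappa P_k)+\beta/\kappa^2$. Hence $1/P_n\ge n\beta\kappa^{-n-1}$, so that
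\begin{equation}\label{eq:up}
\mathbb P(x\in X^{10/n})\lesssim\frac1n .
\end{equation}

\smallskip\noindent\textbf{Step 2.} By \eqref{eq:tree}, there is $v_\omega\in9h_\omega\B$ with $\ell\cdot v_\omega=4$. Put
\[
Z:=\{0\le s\le1,\ \|x'\|\le R\},\qquad Z':=\{2\le s\le7,\ \|x'\|\le2R\},\qquad Y_\omega:=(X^0_\omega\cap Z)+v_\omega .
\]
If $R$ is large, depending on the tree, then \eqref{eq:tree} and \eqref{eq:incl} show that
\[
X^0_\omega\cap Z\subseteq Y_\omega+9h_\omega\B\qquad\text{and}\qquad Y_\omega+h_\omega\B\subseteq X^{10/n}\cap Z' .
\]
If $\Lambda$ were $(p,\infty)$-stable, Lemma~\ref{lem:sets} would give $|X^0\cap Z|\lesssim|X^{10/n}\cap Z'|$, uniformly in $n$, $R$ and $(\theta_w)$. Taking expectations and using \eqref{eq:low} and \eqref{eq:up}, we would get $n^{-1}\log(1+n)\lesssim n^{-1}$. This is false for large $n$.
\end{proof}

\subsection{Key results}

It remains to determine the groups without asymptotic shears. We start with a standard way of finding elements with a spectral gap; cf.\ \cite[Chapter~4]{BQ}.

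\begin{lemma}\label{lem:gap}
Let $\Gamma\le\GL(V)$ be unbounded and completely reducible, with $|\det g|=1$ for all $g\in\Gamma$. Then some $g\in\Gamma$ has spectral radius $\rho>1$ and is such that $\{\rho^{-j}g^j:j\in\Z\}$ is bounded on the $\rho$-space of $g$.
\end{lemma}

\begin{proof}
The closure $\Sigma$ of $\R\Gamma$ in $\operatorname{End}(V)$ is a semigroup. It contains a nonzero singular map, namely a limit point of $g_\nu/\|g_\nu\|$ with $\|g_\nu\|\to\infty$. Let $\pi\in\Sigma\setminus\{0\}$ have minimal rank $r<\dim V$. Choose an irreducible summand $V'$ with $\pi V'\neq0$. Then $\Gamma\pi V'$ spans $V'$, so $\pi\gamma\pi\neq0$ for some $\gamma\in\Gamma$. Replacing $\pi$ by $\pi\gamma$, we may assume $\pi^2\neq0$. By minimality, $\pi^2$ has rank $r$, so $\pi$ has exactly $r$ nonzero eigenvalues, counted with multiplicity.

Approximating $\pi$ from $\R\Gamma$, we find $g\in\Gamma$ with $r$ eigenvalues whose moduli exceed those of all the others. Let $E$ be the corresponding $r$-dimensional invariant subspace. Every limit point of $g^j/\|g^j\|$ as $j\to\infty$ lies in $\Sigma\setminus\{0\}$ and vanishes on the complementary invariant subspace. By minimality, it is invertible on $E$. Hence $\|g^j|_E\|\,\|g^{-j}|_E\|$ is bounded. It follows that all eigenvalues on $E$ have the same modulus $\rho$, and that the maps $\rho^{-j}g^j|_E$, $j\in\Z$, are bounded. Finally, $\rho>1$ since $|\det g|=1$ and the other eigenvalues are smaller.
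\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that $G$ has no asymptotic shear. Let $U\subseteq U'$ be $G$-invariant subspaces, and let $S=S^{-1}\subseteq G$ be bounded on $U$ and on $U'/U$. Then $S$ is bounded on $U'$.
\end{lemma}

\begin{proof}
Otherwise, there are $k_\nu\in S$ and unit vectors $e_\nu\in U'$ with $\|k_\nu e_\nu\|\to\infty$. Put $\zeta_\nu:=e_\nu/\|k_\nu e_\nu\|$. Along a subsequence, $k_\nu|_U\to a\in\GL(U)$ and $k_\nu\zeta_\nu\to z$ with $\|z\|=1$. Since $S$ is bounded on $U'/U$, we have $z\in U$. This is \eqref{eq:shear} with $E=U$.
\end{proof}

Every matrix group has a subgroup of finite index that is connected in the Zariski topology. In such a subgroup, any two nonempty Zariski open subsets intersect.

\begin{proposition}\label{prop:comm}
If $G$ is Zariski connected and has no asymptotic shear, then its commutator subgroup $\Gamma:=[G,G]$ is bounded.
\end{proposition}

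\begin{proof}
We argue by induction along a composition series of $\R^d$ for $G$. Let $U\subsetneq U'$ be consecutive terms, and suppose that $\Gamma$ is bounded on $U$. By Lemma~\ref{lem:ext}, it suffices to show that $\Gamma$ is bounded on $U'/U$. Assume that it is not.

On $U'/U$, the normal subgroup $\Gamma$ has determinant one, and it is completely reducible by Clifford's theorem. Take $g\in\Gamma$ and $\rho>1$ from Lemma~\ref{lem:gap}, applied on $U'/U$. The eigenvalues of $g$ on $U$ have modulus one. Thus $U'=E\oplus E'$, where $E$ is the $\rho$-space of $g|_{U'}$, and $E'\supseteq U$ is $g$-invariant with spectral radius less than $\rho$. The space $E$ injects into $U'/U$, so $\{\rho^{-j}g^j|_E:j\in\Z\}$ is a bounded group. Consequently, there are integers $j_\nu\to\infty$ with
\begin{equation}\label{eq:proj}
\rho^{j_\nu}g^{-j_\nu}|_E\to I_E,\qquad\rho^{-j_\nu}g^{j_\nu}|_{U'}\to P,
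\end{equation}
where $P$ is the projection onto $E$ along $E'$.

Since $g$ has determinant one on $U'/U$, we have $U\subsetneq E'\subsetneq U'$. Therefore $E'$ is not $G$-invariant. Hence the two Zariski open sets
\[
\{h\in G:Ph|_E\in\GL(E)\}\qquad\text{and}\qquad\{h\in G:Ph|_{E'}\neq0\}
\]
are nonempty, and they have a common element $h$. Choose $e\in E'$ with $z:=Phe\neq0$, and put
\[
k_\nu:=g^{j_\nu}hg^{-j_\nu},\qquad\zeta_\nu:=\rho^{-j_\nu}g^{j_\nu}e .
\]
By \eqref{eq:proj}, we have $k_\nu|_E\to Ph|_E$, $\zeta_\nu\to0$ and $k_\nu\zeta_\nu=\rho^{-j_\nu}g^{j_\nu}he\to z$. This is an asymptotic shear, a contradiction.
\end{proof}

A \emph{spectral splitting} for $G$ is a decomposition $\R^d=V_1\oplus\dots\oplus V_m$ into invariant subspaces such that, for every $g\in G$, all eigenvalues of $g|_{V_i}$ have the same modulus $\chi_i(g)$. Then $\chi_i(g)=|\det(g|_{V_i})|^{1/\dim V_i}$, so $\chi_i$ is a homomorphism. The splitting is \emph{proper} if the sets
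\[
S_{i,b}:=\{g\in G:b^{-1}\le\chi_i(g)\le b\}
\]
are bounded on $V_i$ for all $i$ and all $b>1$.

\begin{lemma}\label{lem:split}
The following assertions hold:
\begin{enumerate}
\item[(i)] If $[G,G]$ is bounded, then $G$ has a spectral splitting.
\item[(ii)] For any spectral splitting, $\{\chi_i(g)^{-1}g:g\in G\}$ is bounded on each irreducible subquotient of $V_i$.
\item[(iii)] If $H_0\le H$ has finite index and $H_0^*$ has a proper spectral splitting, then $H$ is of product type.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $g,h\in G$, the matrices $g^jhg^{-j}\in[G,G]h$ are bounded. Hence $\|g^jh\xi\|\lesssim_h\|g^j\xi\|$ for $j\in\Z$ and $\xi\in\R^d$. The $\rho$-space of $g$ consists of the vectors $\xi$ with $\limsup_{j\to\infty}\|g^{\pm j}\xi\|^{1/j}\le\rho^{\pm1}$ for both signs, so it is invariant under $h$. Any decomposition of $\R^d$ into indecomposable invariant subspaces is thus a spectral splitting.

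(ii) This follows from Lemma~\ref{lem:gap}, as all elements of this group have spectral radius one.

(iii) Let $V_i'$ be the annihilator of $\bigoplus_{l\neq i}V_l$. Then $\R^d=\bigoplus_iV_i'$, and $h|_{V_i'}$ is the adjoint of $h^*|_{V_i}$ for $h\in H_0$. If $\chi_i\equiv1$, then $H_0$ is bounded on $V_i'$, and we take $A_i:=2I$. Otherwise, choose $h_1\in H_0$ with $b:=\chi_i(h_1^*)>1$. Then $A_i:=h_1|_{V_i'}$ is expansive. Each $h\in H_0$ can be written as $h_1^jc$ with $c^*\in S_{i,b}$, and these elements $c$ restrict to a relatively compact subset of $\GL(V_i')$.
\end{proof}

\begin{theorem}\label{thm:alg}
If $H^*$ has no asymptotic shear, then $H$ is of product type.
\end{theorem}

\begin{proof}
Let $G\le H^*$ be Zariski connected and of finite index. By Proposition~\ref{prop:comm} and Lemma~\ref{lem:split}(i), it has a spectral splitting. By Lemma~\ref{lem:split}(ii), the symmetric set $S_{i,b}$ is bounded on each irreducible subquotient of $V_i$. Applying Lemma~\ref{lem:ext} along a composition series of $V_i$ shows that it is bounded on $V_i$. The splitting is therefore proper, and Lemma~\ref{lem:split}(iii) applies.
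\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Lemma~\ref{lem:stable}, each of the three conditions implies that $\Lambda$ is $(p,\infty)$-stable. By Lemmas~\ref{lem:tree} and \ref{lem:kakeya}, the group $H^*$ then has no asymptotic shear. Now apply Theorem~\ref{thm:alg}.
\end{proof}

Together with Theorem~\ref{thm:suff}, this argument shows that $H$ is of product type if and only if $H^*$ has no asymptotic shear. For the example in the introduction, an asymptotic shear is given by a subsequence of the transposes of $2^{i}\left(\begin{smallmatrix}3&1\\0&3\end{smallmatrix}\right)^{j}$ with $1\le2^i3^j\le2$ and $j\to\infty$.

\section{Application: A spectral characterization of dilation groups}\label{sec:spec}

A parabolic element provides a full arithmetic progression of directions. This allows for a stronger construction than that of Lemma~\ref{lem:kakeya}.

\begin{proposition}\label{prop:par}
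If $H$ contains a parabolic matrix $h$, then $\Lambda$ is not $(p,q)$-stable for any $p\neq q$.
\end{proposition}

\begin{proof}
On its $1$-space, $h^*$ has the Jordan decomposition $k\exp(\mathcal N)$, where $k$ generates a bounded group, and $\mathcal N\neq0$ is nilpotent and commutes with $k$. Choose $\xi$ with $\ell:=\mathcal N\xi\neq0$ and $\mathcal N\ell=0$. Then
\begin{equation}\label{eq:par}
\|(h^j)^*\ell\|\asymp1,\qquad\|(h^j)^*(\xi-j\ell)\|\lesssim1,\qquad j\in\Z .
\end{equation}
In particular, $\|h^j\|\to\infty$ as $|j|\to\infty$. After replacing $h$ by a power, we may assume that $h^j\notin K^{-1}K$ for $j\ne0$. We use linear coordinates $x=(s,t,x')$ with $s=\ell\cdot x$ and $t=\xi\cdot x$.

\smallskip\noindent\textbf{Step 1.} We recall the construction of \cite{Ke}. Let $N:=2^n$. For $j=\sum_{i=0}^{n-1}\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$, put
\[
b_j:=\sum_{i=0}^{n-1}\frac in\,\epsilon_i2^i,\qquad L_j(x):=t-js+b_j .
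\]
Let $1/2\le s\le1$, and choose $i_0\in[n/2-1,n-1]$ with $|s-i_0/n|\le1/n$. In $js-b_j=\sum_i\epsilon_i2^i(s-i/n)$, the terms with $i\le i_0$ contribute at most $4\cdot2^{i_0}/n$ in absolute value. The sum of the other terms takes at most $2^{n-1-i_0}$ values. Therefore,
\begin{equation}\label{eq:small}
\big|\{t:|L_j|\le2\text{ for some }0\le j<N\}\big|\le2^{n-1-i_0}(8\cdot2^{i_0}/n+4)\lesssim N/n .
\end{equation}
On the other hand, $b_j$ is nondecreasing in $j$, since $\sum_{l<i}l2^l\le i2^i$. For $s\le-1$, the numbers $js-b_j$ are thus $1$-separated.

\smallskip\noindent\textbf{Step 2.} By \eqref{eq:par}, there is $c\ge1$ such that $|\ell\cdot y|\le c$ and $|(\xi-j\ell)\cdot y|\le c$ for $y\in h^j\B$, and such that some $v_j\in ch^j\B$ satisfies $\ell\cdot v_j=-3$. Put $\eps:=1/(8c)$ and
\[
X_j:=\{5/8\le s\le7/8,\ |L_j|\le1,\ \|x'\|\le R\},\qquad Y_j:=X_j+v_j .
\]
For large $R$, depending on $n$, we have
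\begin{align*}
X_j+\eps h^j\B&\subseteq\{1/2\le s\le1,\ |L_j|\le2,\ \|x'\|\le2R\},\\
Y_j+\eps h^j\B&\subseteq\{-5/2\le s\le-2,\ |L_j|\le2+c^2,\ \|x'\|\le2R\}.
\end{align*}
Let $F_X$ and $F_Y$ be the sums over $0\le j<N$ of the indicator functions of the sets on the left. Both have integral comparable to $I:=NR^{d-2}$. By Step 1, the integer-valued function $F_Y$ is uniformly bounded, whereas $F_X$ vanishes outside a set of measure $\lesssim I/n$.

Suppose that $\Lambda$ is $(p,q)$-stable, and put $r:=p/q\neq1$. Since $X_j\subseteq Y_j+ch^j\B$ and $Y_j\subseteq X_j+ch^j\B$, Lemma~\ref{lem:sets} gives
\[
\int F_X^r\asymp\int F_Y^r\asymp I,
\]
where $F^0$ is read as $\one_{\{F>0\}}$ if $q=\infty$. However, H\"older's inequality gives $\int F_X^r\gtrsim In^{r-1}$ if $r>1$, and $\int F_X^r\lesssim In^{r-1}$ if $r<1$. For large $n$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prop:conn}
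A connected closed group $G\le\GL(d,\R)$ without parabolic elements has a proper spectral splitting.
\end{proposition}

\begin{proof}
We use standard facts on Lie algebras, for which we refer to \cite{Kn}. The Lie algebra $\mathfrak g$ of $G$ contains no nonzero nilpotent matrix, since its exponential would be parabolic. If $\mathfrak r$ is the radical of $\mathfrak g$, then $[\mathfrak g,\mathfrak r]$ consists of nilpotent matrices. Hence $\mathfrak r$ is central, and $\mathfrak g=\mathfrak r\oplus\mathfrak s$ with $\mathfrak s$ semisimple. A noncompact semisimple algebra of matrices contains nonzero nilpotent matrices, so $\mathfrak s$ is compact. By Weyl's theorem, the corresponding connected subgroup $S$ is compact. Since $G=\exp(\mathfrak r)S$, we have $[G,G]\subseteq S$, and Lemma~\ref{lem:split}(i) provides a spectral splitting.

Fix $i$, and let $\mathfrak r_i$ be the kernel of the linear functional $X\mapsto\log\chi_i(\exp X)$ on $\mathfrak r$. For $X\in\mathfrak r_i$, the map $X|_{V_i}$ has purely imaginary spectrum. It is semisimple because $\exp X$ is not parabolic, so $\exp(\R X)$ is bounded on $V_i$. As $\mathfrak r_i$ is abelian, $\exp(\mathfrak r_i)$ is bounded on $V_i$. Since $\mathfrak r_i$ has codimension at most one in $\mathfrak r$, and $\chi_i=1$ on $S$, each set $S_{i,b}$ is bounded on $V_i$.
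\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
By Theorem~\ref{thm:suff}, (i) implies (iii), (iv) and (v). Each of these implies (ii), by Lemma~\ref{lem:stable} and Proposition~\ref{prop:par}. Finally, (ii) implies (i) by Proposition~\ref{prop:conn}, applied to the identity component of $H^*$, and Lemma~\ref{lem:split}(iii).
\end{proof}

Irreducible continuous wavelet transforms come from groups with an open dual orbit; see, e.g., \cite{FV}. For these groups, only the classical one- and multi-parameter dilation structures remain.

\begin{corollary}\label{cor:orbit}
Let $H$ be closed with finitely many components, and suppose that $H^*$ has an open orbit in $\R^d$. Then the conditions of Theorem~\ref{thm:spec} hold if and only if the identity component of $H$ is conjugate to a cocompact subgroup of
\[
\R_+\mathrm O(d_1)\times\dots\times\R_+\mathrm O(d_m)
\]
for some partition $d=d_1+\dots+d_m$.
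\end{corollary}

\begin{proof}
Groups of this form are of product type. Conversely, suppose that $H$ has no parabolic elements. The identity component $G$ of $H^*$ has an open orbit and, by Proposition~\ref{prop:conn}, a proper spectral splitting. Let $G_i$ be the closure of $G|_{V_i}$ in $\GL(V_i)$. As in the proof of Lemma~\ref{lem:split}(iii), it is contained in the product of a compact set and the powers of an expansive matrix. Its orbits in $V_i\setminus\{0\}$ are therefore closed. One of them is also open, hence a union of components of $V_i\setminus\{0\}$. Thus $V_i$ is irreducible.

By Lemma~\ref{lem:split}(ii), $G$ acts on $V_i$ by similitudes for a suitable norm $\|\cdot\|_i$ given by an inner product. The map $\xi\mapsto(\|\xi_i\|_i)_i$ sends the open orbit onto a set with interior points. Hence the homomorphism $(\chi_1,\dots,\chi_m):G\to\R_+^m$ is onto, which gives cocompactness. The claim follows by transposition.
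\end{proof}

\appendix

\section{Postponed proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
(i) Put $U:=\sup_\lambda u_\lambda^{[1]}$. If $\|y\|<2$, then $U\ge u_\lambda(x+\lambda y)$ on the set $x+\lambda y+\lambda\B\subseteq x+3\lambda\B$. Hence $u_\lambda^{[2]}\le3^dM_{3H}U$. The operators $M_{3H}$ and $M_H$ have the same norm.

\smallskip\noindent
(ii) Put $s:=2\sqrt d$, $W:=[0,1]^d$ and $W':=[-2s,2s+1]^d$. For $\lambda\in F$, let $c_{\lambda,k}:=|\det\lambda|^{\alpha+1/2}\sup_{\lambda(W+k)}u_\lambda$, and let $c_{\lambda,k}:=0$ otherwise. Then
\[
\Phi_{2s}(u)\le\|c\|_{\tl(\Lambda,W')}\lesssim\|c\|_{\tl(\Lambda,W)}\le\Phi_s(u).
\]

\smallskip\noindent
(iii) Put $r:=\min\{1,p,q\}$, so that $\|\cdot\|^r_{L^p(\ell^q)}$ is subadditive. For any $\psi\in\Sch_\Orb$, let $\|f\|_\psi$ denote the expression \eqref{eq:fun} with $\psi$ in place of $\varphi$. Fix an analyzing vector $\varphi$ and a closed ball $D\subseteq\Orb$ with center $\xi_0$ and radius $2\delta$.

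\smallskip\noindent\textbf{Step 1.} Let $\mathcal D$ be the Fr\'echet space of Schwartz functions $\psi$ with $\supp\widehat\psi\subseteq D$. If $\psi\in\mathcal D$, then $\varphi+\eps\psi$ is an analyzing vector for small $\eps>0$. Hence $\|f\|_\psi\le C_\psi\|f\|_\varphi$ for all $f\in\Sch_\Orb$. For each such $f$, the map $\psi\mapsto\|f\|_\psi^r$ is continuous and subadditive on $\mathcal D$. By Baire's theorem, we can take $C_\psi\lesssim\|\widehat\psi\|_{C^M}$ for some $M\in\N$. Choose $\psi\in\mathcal D$ with $\widehat\psi=1$ on $\B_\delta(\xi_0)$. Then
\begin{equation}\label{eq:poly}
\|f\|_{\psi(\cdot+z)}\lesssim(1+\|z\|)^M\|f\|_\varphi,\qquad z\in\R^d,\ f\in\Sch_\Orb .
\end{equation}

\smallskip\noindent\textbf{Step 2.} Define neighbors using $D\cup\supp\widehat\varphi$. We can partition $\Lambda$ into finitely many classes, none of which contains two distinct neighbors. It suffices to consider a finite set $F$ in one class. Put $L:=M+d/r$ and
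\[
S:=\sup_{u\neq0}\,\sup_{t\ge1}\frac{\Phi_t(u)}{t^L\Phi_1(u)},
\]
where $u$ ranges over the families indexed by $F$. Covering $t\B$ by unit balls gives $\|u_\lambda^{[t]}\|_{L^p}\lesssim t^{d/p}\|u_\lambda^{[1]}\|_{L^p}$, so $S$ is finite. By \eqref{eq:scal}, we have $\Phi_{ts}\le St^L\Phi_s$ for all $s>0$ and $t\ge1$. We must bound $S$ independently of $F$.

Fix a Schwartz function $\phi\ge0$ with $\phi(0)>0$ and $\supp\widehat\phi\subseteq\B_\delta(0)$. Given $u$ and $R\ge1$, put
\[
v_\lambda:=u_\lambda^{[R]}*\phi_\lambda,\qquad f(x):=\sum_{\lambda\in F}|\det\lambda|^\alpha e^{2\pi i\,\xi_0\cdot\lambda^{-1}x}\,v_\lambda(x).
\]
Then $f\in\Sch_\Orb$, and the term with index $\lambda$ has its spectrum in $(\lambda^*)^{-1}\B_\delta(\xi_0)$. Since $F$ contains no two distinct neighbors, \eqref{eq:poly} gives
\[
\big\|(v_\lambda(\cdot+\lambda z))_{\lambda\in F}\big\|_{L^p(\ell^q)}\lesssim(1+\|z\|)^M\|f\|_\varphi .
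\]
Moreover, $u_\lambda^{[R/2]}\lesssim v_\lambda$. For $t\geq1$, cover $2tR\B$ by $O(t^d)$ balls of radius $R/2$. This yields
\begin{equation}\label{eq:A1}
\Phi_{2tR}(u)\lesssim t^{d/r}(tR)^M\|f\|_\varphi=t^LR^M\|f\|_\varphi .
\end{equation}

\smallskip\noindent\textbf{Step 3.} For $\lambda\sim\mu$, the functions $\phi*|\varphi_{\lambda^{-1}\mu}|$ are uniformly bounded by a multiple of $(1+\|\cdot\|)^{-d-L-1}$. Splitting the convolution integral at the radii $2^jR$, we obtain
\[
|\det\mu|^{-\alpha}|f*\varphi_\mu|\lesssim\sum_{\lambda\in F,\ \lambda\sim\mu}\bigg(u_\lambda^{[2R]}+\sum_{j\ge1}(2^jR)^{-L-1}u_\lambda^{[2^{j+1}R]}\bigg).
\]
Since $\Phi_{2^{j+1}R}\le S2^{jL}\Phi_{2R}$, it follows that
\begin{equation}\label{eq:A2}
\|f\|_\varphi\lesssim(1+R^{-L-1}S)\,\Phi_{2R}(u).
\end{equation}
By \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:scal}, we have $S\le CR^M(1+R^{-L-1}S)$, with $C\ge1$ independent of $F$ and $R$. As $L\ge M$, the choice $R=2C$ gives $S\le2C(2C)^M$.
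\end{proof}

\end{document}
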